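\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathcal{S}}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\tr{{\rm tr}}
\def\ri{{\rm ri}\,}
\def\ii{\mathrm{i}}
\def\<{\langle}
\def\>{\rangle}

\title{The individual trace test for the semidefinite relaxation\\ of sensor network localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Biswas--Ye relaxation of sensor network localization certifies the position of a sensor when the individual trace of that sensor vanishes at an interior solution. Pong and Tseng showed that, for the weaker edge-based relaxation with exact distances, this test detects every sensor whose position the relaxation determines. They left the same question open for the full semidefinite relaxation. We answer it. The test can fail in every dimension, even for a planar unit disk network with nine sensors. However, for every graph it is exact for almost every placement of the sensors and anchors. This follows from a stronger fact: for almost every placement, each sensor either has a full-dimensional set of computed positions or keeps a fixed distance from some point of the original space. Genericity of the sensors alone is enough when there are $d+1$ anchors in $\R^d$. It is not enough when $d\ge3$ and the anchors are the vertices of a cube.
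\end{abstract}

\section{Introduction}

\subsection{Semidefinite relaxation of sensor network localization}
Our subject is the following semidefinite feasibility problem:
\begin{equation}\label{SDP}
\begin{aligned}
\text{find}\quad & Z=\begin{pmatrix} I_d & X\\ X^\top & Y\end{pmatrix}\succeq0\\
\text{such that}\quad & Y_{ii}-2Y_{ij}+Y_{jj}=\|x_i-x_j\|^2 && \forall\,\{i,j\}\in\N,\\
& Y_{ii}-2\<a_k,X_i\>+\|a_k\|^2=\|x_i-a_k\|^2 && \forall\,(i,k)\in\G.
\end{aligned}
\end{equation}
Here $a_1,\dots,a_m\in\R^d$ are known \emph{anchors} and $x_1,\dots,x_n\in\R^d$ are unknown \emph{sensors}. The sets $\N$ and $\G$ list the pairs whose distances are measured. The column $X_i$ of $X$ is the computed position of sensor $i$. All measurements are exact, so the convex solution set $\S$ contains the true solution, in which $X_i=x_i$ and $Y=X^\top X$.

Problem \eqref{SDP} was introduced by Biswas and Ye \cite{BY}. So and Ye \cite{SY} identified its solutions with realizations of the network in spaces of higher dimension, and characterized the networks for which $\S$ is a single point. Gortler and Thurston \cite{GT} characterized the closely related property of universal rigidity for generic frameworks. These results concern the network as a whole. In practice $\S$ is often not a single point, while many sensors still receive the correct position. One then wants to know which sensors these are.

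\subsection{The individual trace test}
Call sensor $i$ \emph{invariant} if $X_i=x_i$ for every $Z\in\S$. Its \emph{individual trace} is
\[
\tr_i(Z):=Y_{ii}-\|X_i\|^2\ge0.
\]
Biswas and Ye proposed this number as a measure of accuracy. Tseng \cite{T} proved that if $\tr_i(Z)=0$ at one point $Z$ of the relative interior $\ri\S$, then sensor $i$ is invariant. Interior-point methods return points of $\ri\S$, so the test comes at no extra cost.

The converse says that the test misses nothing:
\begin{equation}\label{Q}
\text{sensor $i$ is invariant}\quad\Longrightarrow\quad \tr_i(Z)=0\ \text{ for all } Z\in\S.
\end{equation}
Pong and Tseng \cite{PT} proved the analogue of \eqref{Q} for the edge-based relaxation of Wang, Zheng, Ye and Boyd \cite{WZYB}, and left the case of \eqref{SDP} open. Gouveia and Pong \cite{GP} proved the analogue for a sparse sum-of-squares relaxation. These relaxations impose positivity on small blocks attached to the edges, and the results do not apply to the single global constraint in \eqref{SDP}. We are not aware of an earlier proof or counterexample for \eqref{SDP}.

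In this work we settle \eqref{Q}. It is false in every dimension, and in the plane it fails for a network that measures exactly the distances within a given radio range. On the other hand, it is true for every graph and almost every placement of the nodes. More precisely, for almost every placement, a sensor whose computed positions do not fill an open set lies on a fixed sphere centered in $\R^d$. We call the center a \emph{virtual anchor}. It gives a lower bound on the error of that sensor in terms of its trace, at every solution. Finally, we show that for $d\ge3$ the genericity of the anchors cannot be dropped. With anchors at the vertices of a cube, \eqref{Q} fails for an open set of sensor positions.

The positive result uses a transformation that changes a network and one of its higher-dimensional realizations at the same time. It is a special conformal transformation of a pseudo-Euclidean space. Such transformations of pairs of isometric objects go back to Pogorelov \cite{P}, and are tied to the projective invariance of infinitesimal rigidity \cite{I}. Connelly and Gortler \cite{CG} showed that dimensional rigidity is projectively invariant, while universal rigidity is not. This is why we transform pairs rather than the network alone. Our planar counterexample is built on Bricard's classical motion with spherical trajectories \cite{B}.

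\subsection{Organization}
Section~\ref{sec:generic} develops the transformation and proves that the trace test is exact for almost every network. Section~\ref{sec:fail} gives the counterexamples. Section~\ref{sec:conc} concludes.

\subsection{Notations}
We write $\|\cdot\|$ and $\<\cdot,\cdot\>$ for the Euclidean norm and inner product, $e_j$ for the standard basis vectors, and $\mathbf 1$ for the all-ones vector. A \emph{node} is a sensor or an anchor. Nodes are indexed by $u,v$, and $x_u$ is the true position of node $u$. The list $x=(x_u)$ is the \emph{placement}. We identify $\R^d$ with $\R^d\times\{0\}\subset\R^d\times\R^q$.

\section{The trace test for generic networks}\label{sec:generic}

\subsection{Preliminaries on realizations}
A \emph{realization} of a placement $x$ is a list of points
\[
y_u=(X_u,h_u)\in\R^d\times\R^q,
\]
for some $q\ge0$, such that $y_u=(x_u,0)$ for every anchor and $\|y_u-y_v\|=\|x_u-x_v\|$ for every measured pair. Setting $Y_{ij}=\<y_i,y_j\>$ gives a point of $\S$. Conversely, every point of $\S$ arises in this way, by factoring the positive semidefinite matrix $Y-X^\top X$; see \cite{SY}. Under this correspondence $\tr_i(Z)=\|h_i\|^2$.

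We attach to a realization the quantities
\[
\delta_u:=X_u-x_u,\qquad w_u:=\|y_u\|^2-\|x_u\|^2.
\]
Both vanish at anchors. For every $z\in\R^d$ we have
\begin{equation}\label{affine}
\|y_i-z\|^2-\|x_i-z\|^2=w_i-2\<z,\delta_i\>.
\end{equation}
We say that $z\in\R^d$ is a \emph{virtual anchor} of sensor $i$ if \eqref{affine} vanishes for every realization. Let $F_i$ be the set of virtual anchors of sensor $i$. Let
\[
P_i:=\{X_i:\ Z\in\S\}
\]
be the set of its computed positions. It is convex and contains $x_i$.

\begin{lemma}\label{lem:scale}
Let $y$ be a realization and $s\in[0,1]$. Then
\[
y^s_u:=\big(x_u+s\delta_u,\ \sqrt s\,h_u,\ \sqrt{s(1-s)}\,\delta_u\big)
\]
is a realization, and its associated quantities are $s\delta_u$ and $sw_u$.
\end{lemma}

\begin{proof}
Expanding gives $\<y^s_u,y^s_v\>=(1-s)\<x_u,x_v\>+s\<y_u,y_v\>$ for all nodes $u,v$. Hence the measured distances are preserved and $\|y_u^s\|^2-\|x_u\|^2=sw_u$. The anchors are unchanged.
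\end{proof}

Part (i) of the next lemma is the known sufficiency of the test \cite{T}. We include the short proof.

\begin{lemma}\label{lem:basic}
The following hold for every placement.
\begin{itemize}
\item[(i)] If $\tr_i$ vanishes at a point of $\ri\S$, then it vanishes on $\S$, and sensor $i$ is invariant.
\item[(ii)] Suppose that $z\in F_i$. Then $F_i$ is an affine subspace of dimension $d-\dim P_i$, and every $Z\in\S$ satisfies
\begin{equation}\label{bound}
\tr_i(Z)=\|x_i-z\|^2-\|X_i-z\|^2\le2\|x_i-z\|\,\|X_i-x_i\|.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The function $\tr_i$ is concave and nonnegative on $\S$. If it vanishes at a relative interior point, it vanishes on all of $\S$. For any realization $y$, the trace of sensor $i$ in $y^{1/2}$ is at least $\|\delta_i\|^2/4$. Thus $\delta_i=0$, which proves (i).

Let $E$ be the linear span of $P_i-x_i$. By \eqref{affine}, a point $z'$ belongs to $F_i$ exactly when $z'-z\perp E$. This gives the dimension of $F_i$. The equality in \eqref{bound} follows from
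\[
\|x_i-z\|^2=\|y_i-z\|^2=\|X_i-z\|^2+\|h_i\|^2.
\]
In particular $\|X_i-z\|\le\|x_i-z\|$. Factoring the difference of squares and using the triangle inequality gives the inequality in \eqref{bound}.
\end{proof}

\subsection{A transformation of realizations}
The following lemma produces new pairs of a placement and a realization. The new placement depends on the realization to which the lemma is applied.

\begin{lemma}\label{lem:conf}
Let $y$ be a realization of $x$, and put $c_u:=x_u+\delta_u/2$. Let $b,t\in\R^d$, let $A$ be an invertible $d\times d$ matrix, and assume that $\sigma_u:=1+\<b,c_u\>>0$ for all nodes $u$. Define
\begin{equation}\label{transf}
c'_u:=\frac{Ac_u}{\sigma_u}+t,\qquad
\delta'_u:=\frac{A^{-\top}\big(\delta_u+\tfrac12w_ub\big)}{\sigma_u},\qquad
h'_u:=\frac{h_u}{\sigma_u}.
\end{equation}
Then $y'_u:=(c'_u+\delta'_u/2,\ h'_u)$ is a realization of the placement $x'_u:=c'_u-\delta'_u/2$, for the same measured pairs. An anchor $a$ is moved to $Aa/(1+\<b,a\>)+t$.
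\end{lemma}

\begin{proof}
At an anchor we have $\delta_u=0$, $h_u=0$ and $w_u=0$. Hence $\delta'_u=0$ and $h'_u=0$, and the claims about anchors follow. For any two nodes, put
\begin{equation}\label{defect}
D_{uv}:=\|y_u-y_v\|^2-\|x_u-x_v\|^2=2\<c_u-c_v,\delta_u-\delta_v\>+\|h_u-h_v\|^2,
\end{equation}
and define $D'_{uv}$ in the same way from $x'$ and $y'$. It is enough to prove that
\begin{equation}\label{cov}
D'_{uv}=\frac{D_{uv}}{\sigma_u\sigma_v}.
\end{equation}
By \eqref{defect}, $D'_{uv}$ does not depend on $A$ or $t$. So we may take $A=I_d$ and $t=0$. Let
\[
\beta_{uv}:=\<c_u,\delta_v\>+\<c_v,\delta_u\>+\<h_u,h_v\>.
\]
Then $\beta_{uu}=w_u$ and $D_{uv}=w_u+w_v-2\beta_{uv}$, and the same identities hold for the primed quantities. From \eqref{transf} we get
\begin{equation}\label{beta}
\sigma_u\sigma_v\,\beta'_{uv}=\beta_{uv}+\tfrac12w_v(\sigma_u-1)+\tfrac12w_u(\sigma_v-1).
\end{equation}
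Taking $u=v$ gives $w'_u=w_u/\sigma_u$. Therefore
\[
\sigma_u\sigma_vD'_{uv}=w_u\sigma_v+w_v\sigma_u-2\beta_{uv}-w_v(\sigma_u-1)-w_u(\sigma_v-1)=D_{uv}.
\]
This proves \eqref{cov}.
\end{proof}

\subsection{Existence of virtual anchors}
For the rest of this section, fix the measured pairs and fix $d+1$ affinely independent anchors $a_1,\dots,a_{d+1}$. The sensors and the remaining anchors vary, so the placements form the space $\R^{d(n+m-d-1)}$. A statement holds for \emph{almost every placement} if it holds outside the zero set of a nonzero polynomial on this space.

We use three standard facts on semialgebraic sets \cite{BCR,vdD}.
\begin{itemize}
\item[(S1)] A set defined by a first-order formula in real polynomial inequalities is semialgebraic.
\item[(S2)] A semialgebraic set with empty interior is contained in the zero set of a nonzero polynomial.
\item[(S3)] A semialgebraic family of nonempty sets, indexed by a nonempty open semialgebraic set, has a selection that is continuous on some nonempty open subset.
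\end{itemize}

For $b$ close to $0$, the points $a_k/(1+\<b,a_k\>)$, $k\le d+1$, are affinely independent. So there is a unique pair $(A_b,t_b)$, with $A_b$ invertible, such that the map
\[
\Phi_b(\xi):=\frac{A_b\,\xi}{1+\<b,\xi\>}+t_b
\]
fixes $a_1,\dots,a_{d+1}$. Moreover, $(A_b,t_b)\to(I_d,0)$ as $b\to0$. With the choice $(A,t)=(A_b,t_b)$, Lemma~\ref{lem:conf} returns a placement in our space.

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For almost every placement, every sensor $i$ has at least one of the following properties:
\begin{itemize}
\item[(i)] the set $P_i$ has nonempty interior in $\R^d$;
\item[(ii)] sensor $i$ has a virtual anchor.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $i$, and let $\mathcal B$ be the set of placements for which both properties fail. Both properties can be expressed by quantifying over the matrix $Z$ in \eqref{SDP}, so $\mathcal B$ is semialgebraic by (S1). By (S2), it suffices to show that $\mathcal B$ has empty interior. Suppose that it does not.

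For $x\in\mathcal B$, the convex set $P_i$ contains $x_i$ and has empty interior. It therefore lies in a hyperplane through $x_i$. By (S3), there are a nonempty open set $U\subset\mathcal B$ and a continuous unit vector field $\nu:U\to\R^d$ such that
\begin{equation}\label{normal}
\<\nu(x),\delta_i\>=0\quad\text{for every $x\in U$ and every realization of $x$.}
\end{equation}
Fix $x\in U$, and put $b:=\epsilon\,\nu(x)$ with $\epsilon>0$. Let $\bar x$ be the placement $(\Phi_b(x_u))_u$, and put $\bar\nu:=A_b^{-1}\nu(\bar x)$. As $\epsilon\to0$ we have $\bar x\to x$ and $\bar\nu\to\nu(x)$. Hence we can fix $\epsilon>0$ such that
\begin{equation}\label{eps}
1+\<b,x_u\>>0\ \text{ for all }u,\qquad \bar x\in U,\qquad \<\bar\nu,b\>>0.
\end{equation}
This choice does not involve any realization.

Now let $y$ be an arbitrary realization of $x$. Apply Lemma~\ref{lem:conf} to the realization $y^s$ of Lemma~\ref{lem:scale}, with parameters $b$, $A_b$ and $t_b$. By \eqref{eps}, this is allowed for all small $s>0$. Denote the resulting placement by $x^{(s)}$. The quantities associated with $y^s$ are $s\delta_u$ and $sw_u$, so \eqref{transf} shows that $x^{(s)}\to\bar x$ as $s\to0$. In particular, $x^{(s)}\in U$ for small $s>0$.

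In the resulting realization of $x^{(s)}$, the displacement of sensor $i$ is a positive multiple of $A_b^{-\top}(\delta_i+\frac12w_ib)$. Applying \eqref{normal} at $x^{(s)}$ gives
\[
\big\<A_b^{-1}\nu(x^{(s)}),\ \delta_i+\tfrac12w_ib\big\>=0.
\]
Letting $s\to0$, we obtain $\<\bar\nu,\delta_i\>+\frac12w_i\<\bar\nu,b\>=0$. Equivalently,
\[
w_i=2\<z,\delta_i\>,\qquad\text{where } z:=-\frac{\bar\nu}{\<\bar\nu,b\>}.
\]
The point $z$ does not depend on $y$. By \eqref{affine} it is a virtual anchor of sensor $i$, which contradicts $x\in\mathcal B$. Taking the product of the polynomials obtained for the $n$ sensors completes the proof.
\end{proof}

\begin{corollary}\label{cor:test}
For almost every placement, the following holds for every sensor $i$ and every $Z\in\ri\S$:
\begin{equation}\label{iff}
\text{sensor $i$ is invariant}\quad\Longleftrightarrow\quad\tr_i(Z)=0.
\end{equation}
In particular, \eqref{iff} holds with probability one in each of the following cases, even if the measured pairs are chosen after the placement is known:
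\begin{itemize}
\item[(i)] there are exactly $d+1$ anchors, in arbitrary affinely independent positions, and the sensors have a joint density;
\item[(ii)] there are at least $d+1$ anchors, and the sensors and anchors have a joint density.
\end{itemize}
\end{corollary}

\begin{proof}
If $\tr_i(Z)=0$, then sensor $i$ is invariant by Lemma~\ref{lem:basic}(i). Conversely, if sensor $i$ is invariant, then $P_i=\{x_i\}$ has empty interior. Theorem~\ref{thm:main} gives a virtual anchor, and \eqref{bound} gives $\tr_i(Z)=0$.

There are finitely many choices of measured pairs, so the union of their exceptional sets has measure zero. This proves (i). For (ii), the set of failures is semialgebraic in the coordinates of all nodes, hence measurable. The first $d+1$ anchors are almost surely affinely independent, and Fubini's theorem applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} says more than \eqref{iff}. Suppose that the placement is not exceptional and $\dim P_i<d$. Then \eqref{bound} holds, so sensor $i$ has the wrong position in \emph{every} solution in which its trace is positive. If $\dim P_i=d$, a solution may be correct by accident, as happens for the last sensor of a path anchor--sensor--sensor. Such solutions lie in a proper affine section of $\S$.
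\end{remark}

\subsection{Low-rank realizations}
Low-rank formulations of \eqref{SDP} in the style of Burer and Monteiro \cite{BM} search only among realizations with a fixed value of $q$. Lemma~\ref{lem:conf} does not change $q$, so the analogue of \eqref{Q} holds for them as well.

\begin{proposition}
Fix $q\ge1$. For almost every placement and every sensor $i$, if all realizations in $\R^d\times\R^q$ have $X_i=x_i$, then all of them have $h_i=0$.
\end{proposition}

\begin{proof}
The set of placements at which the statement fails for sensor $i$ is semialgebraic. Suppose that $x$ is an interior point of this set. Choose a realization of $x$ in $\R^d\times\R^q$ with $h_i\ne0$. Then $\delta_i=0$ and $w_i=\|h_i\|^2>0$. Apply Lemma~\ref{lem:conf} with a small $b\ne0$ and $(A,t)=(A_b,t_b)$. The new placement is close to $x$, so it lies in the same set, and therefore $\delta'_i=0$. But \eqref{transf} gives $\delta'_i=w_iA_b^{-\top}b/(2\sigma_i)\ne0$. This contradiction and (S2) prove the claim.
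\end{proof}

\section{Networks on which the trace test fails}\label{sec:fail}
In each example below we find an invariant sensor $o$ and one realization with $h_o\ne0$. By Lemma~\ref{lem:basic}(i), it follows that $\tr_o(Z)>0$ for every $Z\in\ri\S$. The examples are built from cliques, which move as rigid bodies.

\begin{lemma}\label{lem:clique}
Suppose that all distances are measured among a sensor $o$ and sensors $j$ at positions $x_o+\tau_j$. Then every realization satisfies $y_j=y_o+R\tau_j$ for some linear isometry $R$ defined on the span of the $\tau_j$.
\end{lemma}

\begin{proof}
By polarization, $\<y_j-y_o,y_k-y_o\>=\<\tau_j,\tau_k\>$ for all $j,k$. Hence $\tau_j\mapsto y_j-y_o$ extends to a linear isometry.
\end{proof}

\subsection{A unit disk network}
We identify $\R^2$ with the complex plane.

\begin{theorem}\label{thm:plane}
Place a sensor $o$ at $0$. For $k=0,1,2,3$, place sensors at $9\,\ii^k$ and $(6+6\ii)\,\ii^k$, and anchors at $(28+4\ii)\,\ii^k$ and $(18+24\ii)\,\ii^k$. Measure all distances that are at most $22$. Then sensor $o$ is invariant, but $\tr_o(Z)>0$ for every $Z\in\ri\S$.
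\end{theorem}

\begin{proof}
Let $T$ be the set of the eight nonzero sensor positions, and put $\lambda:=252+36\ii$. The anchors are the points
\[
a_\tau:=\frac{\lambda\tau}{|\tau|^2},\qquad\tau\in T.
\]
We first determine the measured pairs. The sensors are within distance $18$ of each other, so they form a clique. The two smallest squared distances from $28+4\ii$ to a sensor are $377$ and $488$, attained at $9$ and $6+6\ii$. For $18+24\ii$ they are $468$ and $549$, attained at $6+6\ii$ and $9\ii$. Since $22^2=484$, rotational symmetry shows that $a_\tau$ is joined to the sensor at $\tau$ and to no other sensor.

Next, consider any realization. By Lemma~\ref{lem:clique}, the sensor at $\tau$ is realized at $y_o+R\tau$. Its anchor constraint reads
\begin{equation}\label{leg}
\|y_o\|^2+2\<y_o,R\tau-a_\tau\>+\|R\tau-a_\tau\|^2=|\tau-a_\tau|^2.
\end{equation}
We have $T=-T$ and $a_{-\tau}=-a_\tau$. Subtracting the equations \eqref{leg} for $\tau$ and $-\tau$ gives $\<y_o,R\tau\>=\<X_o,a_\tau\>$. With $g:=R^\top y_o$, this says that
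\[
\<g,\tau\>=\frac{\<\bar\lambda X_o,\tau\>}{|\tau|^2}\qquad\forall\,\tau\in T.
\]
The points of $T$ with $|\tau|^2=81$ span the plane, and so do those with $|\tau|^2=72$. Therefore $\bar\lambda X_o/81=g=\bar\lambda X_o/72$, and $X_o=0$. Thus sensor $o$ is invariant.

Finally, put $\omega:=\lambda/|\lambda|$ and $\eta:=\sqrt{2(|\lambda|-{\rm Re}\,\lambda)}>0$. Realize $o$ at $(0,\eta)$ and the sensor at $\tau$ at $(\omega\tau,\eta)$. This preserves all distances between sensors. Since $\<\omega\tau,a_\tau\>=|\lambda|$ and $\<\tau,a_\tau\>={\rm Re}\,\lambda$, we also have
\[
|\omega\tau-a_\tau|^2+\eta^2=|\tau|^2+|a_\tau|^2-2\,{\rm Re}\,\lambda=|\tau-a_\tau|^2.
\]
So this is a realization, and it has $h_o=\eta\ne0$.
\end{proof}

\begin{remark}\label{rem:line}
A smaller example exists for $d=1$. Take a clique of sensors at $0,1,2,3$, and let $o$ be the sensor at $0$. For $t=1,2,3$, join the sensor at $t$ to an anchor at $-6/t$. In any realization the sensor at $t$ lies at $y_o+tr$ for a unit vector $r$, and its anchor constraint becomes
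\[
\|y_o\|^2+12\big(\<r,e_1\>-1\big)+2t\<y_o,r\>+\frac{12X_o}{t}=0.
\]
The functions $1$, $t$ and $1/t$ are linearly independent on $\{1,2,3\}$, so $X_o=0$. The choice $y_o=(0,\sqrt{12},0)$ and $r=(0,0,1)$ gives a realization with $h_o\ne0$.
\end{remark}

\subsection{Anchors at the vertices of a cube}
The preceding examples rely on an exact relation between sensors and anchors. We now show that a regular arrangement of the anchors can by itself make the test fail.

\begin{theorem}\label{thm:cube}
Let $d\ge3$, and let the anchors be the vertices of $[-1,1]^d$. There are a choice of measured pairs for $d^2+d+1$ sensors, a sensor $o$, and a nonempty open set of sensor positions inside the cube with the following property. At every placement in this set, sensor $o$ is invariant, but $\tr_o(Z)>0$ for every $Z\in\ri\S$.
\end{theorem}

\begin{proof}
We first describe the network. In $\R^{d-1}$, let $\alpha^*:=\mathbf 1-2e_1-2e_2$ and
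\[
T:=\{\mathbf 1,\ \mathbf 1-2e_1,\ \dots,\ \mathbf 1-2e_{d-1},\ \alpha^*\}\subset\{\pm1\}^{d-1}.
\]
This set has $d+1$ elements. For each $l\in\{1,\dots,d\}$, regard $T$ as a subset of the coordinate hyperplane $e_l^\perp\subset\R^d$, and introduce a sensor $(l,\alpha)$ for each $\alpha\in T$. Join $(l,\alpha)$ to the two anchors $\alpha\pm e_l$. Let the $d+1$ sensors with the same $l$ form a clique together with one common sensor $o$.

The reference placement is
\[
x_o=0,\qquad x_{l,\alpha}=-\alpha/2\ \ (\alpha\ne\alpha^*),\qquad x_{l,\alpha^*}=-\alpha^*/2+e_l/2.
\]
For each $l$, the $d+1$ points $x_{l,\alpha}$ are affinely independent. We show that the conclusion holds at all sufficiently close placements.

We begin with invariance. Subtracting the two anchor constraints of $(l,\alpha)$ shows that the $l$th coordinate of this sensor is the same in every realization. Affine independence persists near the reference placement, so $x_o$ is an affine combination of the points $x_{l,\alpha}$, $\alpha\in T$. By Lemma~\ref{lem:clique}, $y_o$ is the same affine combination of the points $y_{l,\alpha}$. Hence the $l$th coordinate of $X_o$ equals that of $x_o$. This holds for each $l$, so sensor $o$ is invariant.

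Now we construct a realization with $h_o\ne0$. Fix $l$, let $\pi$ be the orthogonal projection onto $e_l^\perp$, and put
\[
\tau_\alpha:=\pi(x_{l,\alpha}-x_o),\qquad\gamma_\alpha:=\pi x_o-\alpha.
\]
Consider the homogeneous linear system
\begin{equation}\label{lin}
\kappa+2\<g,\tau_\alpha\>-2\<\gamma_\alpha,B\tau_\alpha\>=0\qquad\forall\,\alpha\in T,
\end{equation}
whose unknowns are a number $\kappa$, a vector $g\in e_l^\perp$ and a linear map $B$ of $e_l^\perp$. At the reference placement it reads
\[
\kappa-\<g,\alpha\>-\<\alpha,B\alpha\>=0\qquad\forall\,\alpha\in T,
\]
and it has the solution $(\kappa,g,B)=(d-1,0,I)$.

These $d+1$ equations are linearly independent. Indeed, a dependence among them is in particular an affine dependence among the points of $T$. Up to a multiple there is only one such dependence, with coefficients $1,-1,-1,1$ at $\mathbf 1$, $\mathbf 1-2e_1$, $\mathbf 1-2e_2$, $\alpha^*$. It sends the function $\alpha_1\alpha_2$ to $4\ne0$, so it is not a dependence among the equations.

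It follows that at every nearby placement, \eqref{lin} has a solution close to $(d-1,0,I)$. After dividing by $\kappa$, we obtain a solution with
\[
\kappa=1,\qquad\begin{pmatrix}1&g^\top\\ g&B+B^\top\end{pmatrix}\succ0.
\]
For all small $t>0$, the matrix
\[
t\begin{pmatrix}1&g^\top\\ g&B+B^\top-tB^\top B\end{pmatrix}
\]
is then positive definite. Writing it as a Gram matrix in $\R^d$, we get a vector $h\in\R^d$ and a linear map $Q:e_l^\perp\to\R^d$ with
\begin{equation}\label{gram}
\|h\|^2=t,\qquad Q^\top h=tg,\qquad(I-tB)^\top(I-tB)+Q^\top Q=I.
\end{equation}
We use one value of $t$ for all $l$. After a rotation for each $l$, we may also use the same vector $h$. Define
\[
y_o:=(x_o,h),\qquad y_{l,\alpha}:=\big(x_{l,\alpha}-tB\tau_\alpha,\ h+Q\tau_\alpha\big),
\]
where $B$, $Q$ and $\tau_\alpha$ are those constructed for the index $l$.

Within the $l$th clique, the $l$th coordinates are unchanged. By \eqref{gram}, the map $\tau\mapsto((I-tB)\tau,Q\tau)$ is an isometry of $e_l^\perp$ into $e_l^\perp\times\R^d$. Hence all distances in the clique are preserved. The squared distance from $(l,\alpha)$ to either of its anchors changes by
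\[
\|\gamma_\alpha+(I-tB)\tau_\alpha\|^2+\|h+Q\tau_\alpha\|^2-\|\gamma_\alpha+\tau_\alpha\|^2
=t\big(1+2\<g,\tau_\alpha\>-2\<\gamma_\alpha,B\tau_\alpha\>\big),
\]
which is zero by \eqref{lin}. There are no other measured pairs. Thus $y$ is a realization, and $\|h_o\|^2=t>0$.
\end{proof}

Theorems~\ref{thm:plane} and~\ref{thm:cube} and Remark~\ref{rem:line} together show that \eqref{Q} fails in every dimension.

\section{Conclusion}\label{sec:conc}
For the Biswas--Ye relaxation with exact distances, zero individual trace is not necessary for a sensor to be invariant, in any dimension. It is necessary for every graph and almost every placement, because a sensor without a full-dimensional set of computed positions then has a virtual anchor. With $d+1$ anchors, only the sensors need to be generic. With anchors at the vertices of a cube in dimension $d\ge3$, the test can miss a correctly located sensor on a set of placements of positive measure. We have not determined whether this last phenomenon can occur for some fixed arrangement of more than $d+1$ anchors when $d\le2$.

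\end{document}
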